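\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\ve{\varepsilon}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\HH{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Completeness of the resonant states of a penetrable body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the resonant states, or quasinormal modes, of a homogeneous penetrable body $\Omega\subset\RE^d$, $d\ge2$, with smooth boundary are complete in $L^2(\Omega)$ whenever $\Omega$ is convex and its index is $n>1$. For strictly star-shaped bodies of any index $n\ne1$, and for non-trapping bodies of high contrast, they are complete on every compact subset of $\Omega$. No symmetry is assumed. Only resonances in a horizontal strip are needed, and any finite number of them may be discarded.
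\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RE^d$, $d\ge2$, be a bounded open set with $C^\infty$ boundary $\Gamma$, and let $n>0$, $n\ne1$, be a constant. Waves in the presence of a body $\Omega$ of index $n$ obey $(\partial_t^2+H)u=0$, where
\begin{equation}\label{H}
H:=-\varrho^{-1}\Delta\,,\qquad D(H):=H^2(\RE^d)\,,\qquad \varrho:=n\chi_\Omega+\chi_{\Omega^c}\,.
\end{equation}
For $d=3$ this is an acoustic inclusion. For $d=2$ it is the usual model of a dielectric microcavity in TM polarization. The operator $H$ has no eigenfunctions. Their role is played by the resonant states, the outgoing solutions of $Hu=\kappa^2u$ with $\im\kappa<0$, which grow exponentially at infinity.

Modal methods for open resonators rest on the belief that these states are complete \emph{inside} the body, provided that the index jumps at its boundary. This is known in one dimension \cite{LLY,CZ,Ch} and for spheres \cite{LP}, where the problem reduces to ordinary differential equations. For other shapes it has been tested numerically and is commonly assumed; see the reviews \cite{La,Sa}. We are not aware of a proof for any body in dimension $d\ge2$ for which the variables do not separate.

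Mantile and Posilicano \cite{MP} studied the resonances of \eqref{H} for $d=3$ and $n=\ve^{-2}$ through the operator $1-(1-\ve^2)\kappa^2N_{\ve\kappa}$ on $L^2(\Omega)$, where $N_\kappa$ is the Helmholtz volume potential. They locate the resonances in bounded sets by inverting this operator away from small discs, and they expand them in $\ve$. At $\ve=0$ its kernels are the eigenspaces of the Newton potential $N_0$, which fill $L^2(\Omega)$. Their localization concerns bounded sets of frequencies, so it does not tell whether completeness survives for $\ve>0$.

The purpose of this paper is to answer the completeness question by inverting the same operator along a whole half-line below the real axis.

\subsection{Notation}\hfill\par\smallskip
\noindent$\bullet$ $\chi_D$ is the characteristic function of $D$, $1_\Omega$ is the restriction to $\Omega$ and $1_\Omega^*$ is the extension by zero.

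\noindent$\bullet$ $\nu$ is the outer unit normal to $\Gamma$, and $y$ is the signed distance to $\Gamma$, positive outside $\Omega$.

\noindent$\bullet$ $B_L:=\{|x|<L\}$. We fix $L$ so that $B_L$ contains $\{\dist(x,\Omega)\le2\}$. We also fix a radial, non-increasing $\chi\in C_c^\infty(B_{L+2})$ equal to $1$ on $B_{L+1}$.

\noindent$\bullet$ $\HH:=L^2(\RE^d,\varrho\,dx)$. The operator $H$ is self-adjoint and non-negative in $\HH$.

\noindent$\bullet$ $R_\kappa:=(H-\kappa^2)^{-1}$ and $R^0_\kappa:=(-\Delta-\kappa^2)^{-1}$ for $\im\kappa>0$. The same symbols denote their continuations to $\CO\setminus i(-\infty,0]$, as maps $L^2_{comp}\to H^2_{loc}$.

\noindent$\bullet$ $H^s_h$ is the Sobolev space with derivatives scaled by $h$, and $D:=-i\partial$.

\noindent$\bullet$ $C$ and $\delta$ are positive constants which may change from line to line.

\subsection{Results}\hfill\par\smallskip
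We set
\[
N_\kappa:=1_\Omega R^0_\kappa1_\Omega^*\,,\qquad M_\kappa:=1-(n-1)\kappa^2N_\kappa\,.
\]
For $n=\ve^{-2}$, $M_{\ve\kappa}$ is the operator of \cite{MP}. The \emph{resonances} are the poles of $M_\kappa^{-1}$. The space $\E(\kappa_0)\subset L^2(\Omega)$ of \emph{resonant states} at a resonance $\kappa_0$ is the sum of the ranges of the coefficients of the principal part of $M_\kappa^{-1}$ at $\kappa_0$. At a simple pole it is $\ker M_{\kappa_0}$, the space of restrictions to $\Omega$ of the outgoing solutions of $Hu=\kappa_0^2u$. At a multiple pole it also contains the generalized states. Complex conjugation maps $\E(\kappa_0)$ onto $\E(-\bar\kappa_0)$.

We call a smooth real function $G$ on $(\RE^d\setminus\Omega)\times S^{d-1}$ an \emph{escape function} if $\zeta\cdot\nabla_xG(x,\zeta)>0$ everywhere and, for some $\delta>0$,
\[
G(x,\xi+\eta\nu)-G(x,\xi-\eta\nu)\ge\delta\eta
\]
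whenever $x\in\Gamma$, $\xi\perp\nu$, $\eta\ge0$ and $|\xi|^2+\eta^2=1$. Morawetz, Ralston and Strauss \cite{MRS} construct such functions outside obstacles with no trapped rays. Here \emph{non-trapping} simply means that one exists. We work under either of the following hypotheses.

\smallskip
\noindent\textbf{(A)} $\Omega$ is strictly star-shaped, i.e., $x\cdot\nu>0$ on $\Gamma$, and
\[
\gamma>\gamma_0:=\frac{2\sqrt{2(n+1)}}{(\sqrt n-1)^2\,\min_\Gamma x\cdot\nu}\,.
\]
\noindent\textbf{(B)} $\Omega$ is non-trapping, $\gamma=1$, and $n\ge n_0$, where $n_0=n_0(\Omega)$ is given by Lemma \ref{weights}.

\smallskip
For $r\ge1$ we put
\[
\Sigma_r:=\{\kappa:\re\kappa\ge r,\ \im\kappa\ge-\gamma\}\,,\qquad
\E_r:=\operatorname{span}\bigcup_{\kappa\in\Sigma_r}\E(\kappa)\,.
\]
In Theorem \ref{line} we show that, for large $r$, the lower edge of $\Sigma_r$ is free of resonances and the resolvent is $O(|\kappa|^{-1})$ there. Our main result, proved in Section \ref{proof}, is the following.

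\begin{theorem}\label{main}
Assume \textup{(A)} or \textup{(B)}, and let $r\ge1$ be arbitrary.
\begin{enumerate}
\item[(i)] For every compact set $K\subset\Omega$, the restrictions of the elements of $\E_r$ are dense in $L^2(K)$.
\item[(ii)] If $\Omega$ is convex and $n>1$, then $\E_r$ and its complex conjugate together span a dense subspace of $L^2(\Omega)$.
\end{enumerate}
\end{theorem}

A smooth convex body satisfies (A) after a translation. Hence the resonant states of every such body with $n>1$ are complete in $L^2(\Omega)$, in even as well as odd dimensions. Hypothesis (B) is the high-contrast regime of \cite{MP}.

Completeness here means density of the linear span. We do not prove that a series of resonant states converges. We also leave open bodies satisfying neither (A) nor (B), and completeness up to the boundary outside case (ii).

The proof goes as follows. If $f$ annihilates $\E_r$, then $M_\kappa^{-1}f$ has no poles in $\Sigma_r$. By Theorem \ref{line}, the high-frequency part of the wave issued from $f$ then decays like $e^{-\gamma t}$. This is too fast, because the jump of the index reflects a definite fraction of every ray. Both Theorem \ref{line} and the last step follow from one inequality, Lemma \ref{flux}. It comes from weighting the fluxes on the two sides of $\Gamma$ and combining them with the relative sign opposite to that of energy conservation.

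The closest rigorous results concern the location and number of the resonances. Strictly convex bodies are treated by Popov and Vodev \cite{PV}, by Cardoso, Popov and Vodev \cite{CPV1,CPV2} and by Galkowski \cite{Ga}. For star-shaped bodies with $n<1$, Moiola and Spence \cite{MS} obtain a resonance-free strip adjacent to the real axis. Resonance expansions such as those of \cite{TZ} describe waves at large times and do not give completeness.

Several tools are borrowed. Deducing completeness from a pole-free resolvent is Keldysh's method. The boundary identity of Lemma \ref{transport} is of the type introduced by G\'erard and Leichtnam \cite{GL}, and by Miller \cite{Mi} for interfaces. Proving resolvent bounds by contradiction with semiclassical measures follows Burq \cite{Bu}. Under (A), our weight is the exponential of the dilation multiplier of Morawetz \cite{Mo}. Lemma \ref{select} combines P\'olya peaks with a compactness argument from \cite{BLR}.

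\section{The operator on the body and its poles}

We use two standard properties of the free resolvent (see \cite{Va,DZ,Bu}). For $|\re\kappa|\ge1$, $\im\kappa$ bounded, and any ball $B$,
\begin{equation}\label{free}
\|R^0_\kappa\|_{L^2(B)\to H^j(B)}\le C|\kappa|^{j-1}\,,\qquad j=0,1,2\,.
\end{equation}
Moreover, off the diagonal, the kernel of $R^0_\kappa$ is $e^{i\kappa|x-x'|}$ times an amplitude whose derivatives are all bounded by a fixed power of $|\kappa|$.

The operator $N_\kappa$ is compact and analytic in $\kappa$. If $\im\kappa>0$ and $M_\kappa\phi=0$, then $R^0_\kappa\phi\in\ker(H-\kappa^2)$, so $\phi=0$. Hence $M_\kappa^{-1}$ is meromorphic, with poles of finite rank. The function $v=R_\kappa F$ solves the Lippmann--Schwinger equation
\begin{equation}\label{LS}
v=R^0_\kappa\big(\varrho F+(n-1)\kappa^2\chi_\Omega v\big)\,,
\end{equation}
and therefore
\begin{equation}\label{res}
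R_\kappa=R^0_\kappa\varrho+(n-1)\kappa^2R^0_\kappa1_\Omega^*M_\kappa^{-1}1_\Omega R^0_\kappa\varrho\,.
\end{equation}
In particular,
\begin{equation}\label{res2}
R_\kappa1^*_\Omega=nR^0_\kappa1^*_\Omega M_\kappa^{-1}\,,\qquad
M_\kappa^{-1}=1+\tfrac{n-1}{n}\,\kappa^2\,1_\Omega R_\kappa1^*_\Omega\,.
\end{equation}

\begin{lemma}\label{dual}
If $f\in L^2(\Omega)$ and $\int_\Omega fe\,dx=0$ for all $e\in\E_r$, then $R_\kappa1_\Omega^*f$ has no pole in $\Sigma_r$.
\end{lemma}

\begin{proof}
The kernel of $N_\kappa$ is symmetric. So each coefficient $T$ of the principal part of $M_\kappa^{-1}$ at a point of $\Sigma_r$ satisfies $\int(Tf)\phi=\int f\,T\phi=0$ for all $\phi\in L^2(\Omega)$. Thus $Tf=0$, and we conclude by \eqref{res2}.
\end{proof}

\begin{lemma}\label{cartan}
Let $m:=3d+1$. For all large integers $j$ there is $x_j\in[j,j+1]$ such that $\|M_\kappa^{-1}\|\le e^{Cj^m}$ when $\re\kappa=x_j$ and $-\gamma\le\im\kappa\le1$.
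\end{lemma}

\begin{proof}
The embedding $H^2(\Omega)\subset L^2(\Omega)$ belongs to the Schatten class of order $d$. By \eqref{free}, the norm of $1-M_\kappa$ in that class is $O(|\kappa|^3)$ for bounded $\im\kappa$. Let $\mathcal D(\kappa):=\det_dM_\kappa$ be the regularized determinant. The Carleman inequalities \cite[Section XI.9]{DS} give
\[
|\mathcal D(\kappa)|+\|\mathcal D(\kappa)M_\kappa^{-1}\|\le e^{C|\kappa|^{3d}}\,.
\]
By \eqref{res2}, $\|M_{j+i}^{-1}\|\le Cj$. Hence every eigenvalue $z$ of $1-M_{j+i}$ satisfies $|1-z|\ge(Cj)^{-1}$, and so
\[
\big|(1-z)e^{z+\dots+z^{d-1}/(d-1)}\big|\ge e^{-C|z|^d\log j}\,.
\]
Taking the product and using Weyl's inequality, we get $|\mathcal D(j+i)|\ge e^{-Cj^m}$. Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Le} extends this lower bound, with a larger $C$, to the disc $|\kappa-j-i|\le\gamma+3$, apart from discs whose radii add up to less than $1/4$. Some vertical line with abscissa in $[j,j+1]$ misses all these discs.
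\end{proof}

\subsection{High-frequency data with prescribed support}\hfill\par\smallskip
Waves governed by $H$ travel with speed at most $1/t_0$, where $t_0:=\min\{1,\sqrt n\}$. The next lemma extracts high-frequency data from any compactly supported function, with almost no change of support and no new poles.

\begin{lemma}\label{select}
Let $f\in\HH\setminus\{0\}$ have compact support. There are a sequence $h\to0$ and functions $g_h\in\bigcap_kD(H^k)$, real if $f$ is real, such that
\begin{gather}
\|\chi_{[1,2)}(h\sqrt H)g_h\|_\HH=1\,,\qquad \|(1+h^2H)g_h\|_\HH\le C\,,\label{norms}\\
\supp g_h\subset\{x:\dist(x,\supp f)\le h\}\,,\label{support}
\end{gather}
and every pole of $R_\kappa g_h$ is a pole of $R_\kappa f$.
\end{lemma}

\begin{proof}
First, the spectral measure of $f$ has unbounded support. Otherwise the closed span of the $H^kf$ would consist of functions $v$ supported in $\supp f$ with $\|\Delta v\|\le C\|v\|$. By compactness this space would be finite dimensional. It would then contain a compactly supported eigenfunction of $H$, contrary to unique continuation.

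For $j\in\mathbb Z$ and $l\ge1$ put $\alpha_j^l:=\|H^l\chi_{[2^j,2^{j+1})}(\sqrt H)f\|_\HH$. We claim that there are $b\ge0$ and a sequence of pairs $(k,l)$, with $k\to\infty$ and $\alpha_k^l>0$, such that
\begin{equation}\label{peak}
\alpha_j^l\le2^{\,b(j-k)_+}\,\alpha_k^l\qquad\text{for all }j\,.
\end{equation}
Suppose that $\sup_j\alpha_j^l=\infty$ for some $l$. Fix this $l$, take $b=2l+1$, and let $k$ maximize $j\mapsto2^{-b(j-J)_+}\alpha_j^l$. The maximum exists because $\alpha^l_j\le C2^{2lj}$. It tends to infinity as $J\to\infty$, hence so does $k$, and \eqref{peak} holds.

In the opposite case $\alpha_j^l\to0$ as $|j|\to\infty$, for each $l$. Take $b=0$ and let $k$ maximize $j\mapsto\alpha^l_j$. For every $j$,
\[
2^{2l(k+1)}\|f\|_\HH\ge\alpha_k^l\ge2^{2lj}\|\chi_{[2^j,2^{j+1})}(\sqrt H)f\|_\HH\,.
\]
Since the spectral support is unbounded, $k\to\infty$ as $l\to\infty$. This proves the claim.

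Let $\psi$ be a real even function, positive on $[0,2]$, with $\widehat\psi\in C_c^\infty(-t_0,t_0)$. Put $h:=2^{-k}$ and
\[
g_h:=\varphi(\sqrt H)f\,,\qquad\varphi(\lambda):=c_h\,\lambda^{2l}(h\lambda)^2\psi(h\lambda)\,,
\]
with $c_h>0$ fixed by the first condition in \eqref{norms}. Then $c_h\alpha_k^l\le C$. By \eqref{peak}, for every $N$ the $j$-th dyadic spectral component of $g_h$ has norm at most $C_N2^{2(j-k)-N(j-k)_+}$. This gives the second condition in \eqref{norms}.

The operator $\varphi(\sqrt H)$ is a superposition of the operators $\cos(t\sqrt H)$ with $|t|\le ht_0$, whence \eqref{support}. Finally,
\[
R_\kappa g_h=\varphi(\kappa)R_\kappa f+\frac{\varphi(\sqrt H)-\varphi(\kappa)}{H-\kappa^2}\,f\,,
\]
and the last term is entire in $\kappa$, because $\varphi$ is even and entire.
\end{proof}

\section{High-frequency waves and their fluxes}

We use the semiclassical calculus and semiclassical measures as in \cite{Zw}, passing to subsequences without comment. The symbols of $ih\partial_t$ and $hD_x$ are $\tau$ and $\zeta$. \emph{All measures and test functions are restricted to $\{\tau>0\}$.} Near $\Gamma$ we write $\eta:=\zeta\cdot\nabla y$, and $\xi$ is the tangential part of $\zeta$.

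For $c\in\{1,n\}$ let
\[
\V_c:=2c\tau\,\partial_t+2\zeta\cdot\nabla_x\,,\qquad s_c:=c\tau^2-|\xi|^2\,.
\]
Let $a(t,x,\tau,\zeta)$ be smooth. At the points of $T^*(\RE\times\Gamma)$ where $s_c\ge0$ we put
\[
\eta_c:=\sqrt{s_c}\,,\qquad a^\pm:=a(t,x,\tau,\xi\pm\eta_c\nu)\,,\qquad a^\sharp:=\frac{a^+-a^-}{2\eta_c}\,,
\]
with $a^\sharp$ extended by continuity to $s_c=0$. The value of $c$ will be clear from the context. We define a Hermitian form in $(p,q)\in\CO^2$ by
\begin{equation}\label{Q}
\begin{split}
Q_c[a]&:=a^\sharp\big(s_c|p|^2+|q|^2\big)+(a^++a^-)\re p\bar q\\
&\phantom{:}=a^\sharp\,|\eta_cp-q|^2+2a^+\re p\bar q\,,
\end{split}
\end{equation}
and we set $Q_c[a]:=0$ where $s_c<0$.

An \emph{approximate wave} is a sequence $u_h$, bounded in $H^2_{h,loc}(\RE^{1+d})$, such that
\[
h^2(\varrho\,\partial_t^2-\Delta)u_h=o(h)\quad\text{in }L^2_{loc}\,.
\]
We denote by $\mu_n$ and $\mu_1$ the semiclassical measures of $\chi_\Omega u_h$ and $\chi_{\Omega^c}u_h$. These two sequences are bounded in $H^{1/4}_{h,loc}$, so they lose no mass at infinite frequency. The Cauchy data of $u_h$ on $\RE\times\Gamma$ are $p_h:=u_h$ and $q_h:=hD_yu_h$. They are the same from both sides.

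\begin{lemma}\label{transport}
The pair $(p_h,q_h)$ is microlocally bounded in $L^2$ on $\{\tau>0\}$, so it has a non-negative $2\times2$ matrix semiclassical measure $\pi$. Write $Q\pi$ for the scalar measure obtained by pairing $\pi$ with a Hermitian form $Q$. Then $\mu_c$ is carried by $\{|\zeta|^2=c\tau^2\}$,
\begin{equation}\label{ell}
(s_c|p|^2+|q|^2)\pi=0\quad\text{and}\quad(\re p\bar q)\pi=0\qquad\text{on }\{s_c<0\}\,,
\end{equation}
and, for every smooth real $a$ compactly supported in $(t,x,\tau)$,
\begin{equation}\label{tr}
\int\V_na\,d\mu_n=\int Q_n[a]\,d\pi\,,\qquad\int\V_1a\,d\mu_1=-\int Q_1[a]\,d\pi\,.
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates near $\Gamma$ and multiply $u_h$ by the square root of their Jacobian. This only changes $q_h$ by $O(h)p_h$. The operator $h^2(c\partial_t^2-\Delta)$ becomes $P_c=(hD_y)^2-S_c$, where $S_c$ is a symmetric differential operator on $\RE\times\Gamma$, depending on $y$, with principal symbol $s_c$.

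By a tangential operator we mean a semiclassical pseudodifferential operator on $\RE\times\Gamma$, smooth and compactly supported in $y$, and compactly microlocalized in $\{\tau>0\}$. Let $A=A_0+A_1hD_y$, where $A_0,A_1$ are tangential with real symbols $a_0,a_1$. Green's formula gives
\begin{equation}\label{green}
\begin{split}
\frac ih\langle[P_c,A]u_h,u_h\rangle_{\pm y>0}=\mp\big(&\langle A_1S_cp_h,p_h\rangle+\langle A_1q_h,q_h\rangle\\
&+\langle A_0p_h,q_h\rangle+\langle A_0q_h,p_h\rangle\big)+hE_h+o(1)\,.
\end{split}
\end{equation}
The upper signs go with $c=1$ and the lower ones with $c=n$. The term $E_h$ is a sum of pairings of $p_h,q_h$ through tangential operators. The term $o(1)$ collects the contributions of $h^{-1}P_cu_h$, after the derivative in $A$ has been moved to the other factor. The trace of $P_cu_h$ produced by this integration by parts cancels the one coming from $(hD_y)^2=S_c+P_c$. Thus \eqref{green} extends from smooth functions to $H^2_{loc}$.

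The left side of \eqref{green} is bounded. By the trace theorem, $p_h$ and $q_h$ are $O(h^{-1/2})$ in $L^2_{loc}$, so $hE_h=O(1)$. Taking $A_0=0$ and $A_1=B^*B$, with $B$ tangential, we get
\[
\|Bq_h\|^2+\langle S_cBp_h,Bp_h\rangle=O(1)\,,\qquad c=1,n\,.
\]
Since $S_n-S_1=(n-1)(hD_t)^2$, subtraction shows that $Bp_h$ is bounded for every $B$. Hence so is $Bq_h$. This proves the first assertion, and now $hE_h=O(h)$.

Applying $P_c$ to $u_h$ cut off to one side of $\Gamma$ produces boundary terms which are microlocally $O(h^{1/2})$ in $L^2$. This gives the support of $\mu_c$.

The operator $\frac ih[P_c,A]$ has degree two in $hD_y$, with tangential coefficients, and its principal symbol is $\V_c(a_0+a_1\eta)$. Replace $(hD_y)^2u_h$ by $S_cu_h+o(h)$ and insert a cutoff $|hD_y|\le M$. The cutoff costs $O(M^{-1/4})$, and commuting $hD_y$ with the characteristic function of $\{\pm y>0\}$ then costs $O(h^{1/2})$. Letting $h\to0$ and then $M\to\infty$, we obtain
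\begin{equation}\label{lin}
\int\V_c(a_0+a_1\eta)\,d\mu_c=\mp\int\Big(a_1\big(s_c|p|^2+|q|^2\big)+2a_0\re p\bar q\Big)d\pi\,.
\end{equation}
If $a_0,a_1$ are supported in $\{s_c<0\}$, the left side vanishes. This proves \eqref{ell}.

A general $a$ supported near $\Gamma$ can be written as $\alpha_0(\eta^2)+\eta\,\alpha_1(\eta^2)$, with $\alpha_0,\alpha_1$ smooth in all variables, by Whitney's theorem on even functions. Take $a_j=\alpha_j(s_c)$, cut off for large $|\xi|$. Then $a$ and $a_0+a_1\eta$ agree on $\{\eta^2=s_c\}$, to which $\V_c$ is tangent. So \eqref{lin} and \eqref{ell} give \eqref{tr}. For $a$ supported away from $\Gamma$, \eqref{tr} is the usual invariance of semiclassical measures.
\end{proof}

\subsection{The weighted flux inequality}\hfill\par\smallskip

\begin{lemma}\label{weights}
Under \textup{(A)}, and under \textup{(B)} with a suitable $n_0(\Omega)$, there are smooth functions $w_1(x,\zeta)$ and $w_n(x,\zeta)$ with the following properties.
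\begin{enumerate}
\item[(a)] $w_1>0$ and $\zeta\cdot\nabla_xw_1+2\gamma w_1\le0$ for $x\in\overline B_{L+2}\setminus\Omega$, $|\zeta|=1$.
\item[(b)] $w_n>0$ and $n^{-1}\zeta\cdot\nabla_xw_n+2\gamma w_n\ge0$ for $x\in\overline\Omega$, $|\zeta|^2=n$.
\item[(c)] At $\tau=1$, one has $w_c^\sharp<0$ where $s_c\ge0$, and $Q_1[w_1]+Q_n[w_n]$ is negative definite where $s_1\ge0$ and $s_n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=1$ and $Z_c:=\eta_cp-q$.

Under (A) take $w_1=w_n=e^{-2\gamma x\cdot\zeta}$. Then (a) and (b) hold with equality. With $\beta:=2\gamma\,x\cdot\nu$,
\[
e^{2\gamma x\cdot\xi}w_c^\sharp=-\frac{\sinh(\beta\eta_c)}{\eta_c}\le-\beta\,,\qquad e^{2\gamma x\cdot\xi}w_c^+\le1\,.
\]
Where $s_1,s_n\ge0$, \eqref{Q} therefore gives
\[
e^{2\gamma x\cdot\xi}\big(Q_1[w_1]+Q_n[w_n]\big)\le-\beta\big(|Z_1|^2+|Z_n|^2\big)+4|p||q|\,.
\]
Now $|\eta_n-\eta_1|=|n-1|/(\eta_n+\eta_1)\ge|\sqrt n-1|$, and
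\[
p=\frac{Z_n-Z_1}{\eta_n-\eta_1}\,,\qquad q=\frac{\eta_1Z_n-\eta_nZ_1}{\eta_n-\eta_1}\,.
\]
Hence
\[
4|p||q|\le\frac{4\sqrt{2(n+1)}}{(\sqrt n-1)^2}\big(|Z_1|^2+|Z_n|^2\big)\,,
\]
and (c) follows from $\gamma>\gamma_0$.

Under (B), multiply the escape function by a constant so that $\zeta\cdot\nabla_xG\ge1$ on $\overline B_{L+2}\setminus\Omega$. Let $X$ be a smooth vector field with $|X|\le1$ and $X=\nu$ on $\Gamma$. Take for $w_1$ a smooth extension of $e^{-2G}$, and put
\[
w_n:=1-\frac{X\cdot\zeta}{2\sqrt n}\,.
\]
Then (a) holds, and (b) holds once $2\sqrt n\ge\sup|\nabla X|$. Moreover $w_1^\sharp\le-\delta$ and $w_n^\sharp=-1/(2\sqrt n)$. Where $s_1\ge0$ we have $s_n\ge n-1$ and $|q|\le|Z_1|+|p|$. Thus
\[
Q_1[w_1]+Q_n[w_n]\le-\delta|Z_1|^2+C|p|\big(|Z_1|+|p|\big)-\frac{n-1}{2\sqrt n}\,|p|^2\,,
\]
with $\delta$ and $C$ independent of $n$. This is negative definite for large $n$.
\end{proof}

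From now on $w_c$ stands for $w_c(x,\zeta/\tau)$. Given $0\le\phi\in C_c^\infty(0,\infty)$, we define
\[
b_c:=e^{2\gamma t}\phi(\tau)\chi(x)\,w_c\,,\qquad m_c:=2c\tau\,b_c\,\mu_c\,,\qquad\sigma:=(|p|^2+|q|^2)\pi\,.
\]

\begin{lemma}\label{flux}
Assume \textup{(A)} or \textup{(B)}. Let $u_h$ be an approximate wave, $I$ an open interval of times, and $0\le\theta\in C_c^\infty(I)$.
\begin{enumerate}
\item[(i)] If $x\cdot\zeta\ge0$ on $\supp\mu_1\cap\{t\in I,\ |x|>L\}$, then
\begin{equation}\label{key}
\delta\int\theta\,e^{2\gamma t}\phi\,d\sigma+\int\theta'\,dm_n\le\int\theta'\,dm_1\,,
\end{equation}
where $\delta>0$ does not depend on $\theta$.
\item[(ii)] If $|\eta_1p-q|^2\pi=0$ on $\{t\in I,\ s_1\ge0\}$, then $\int\theta'\,dm_n\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $\tau\in\supp\phi$,
\begin{equation}\label{neg}
\big(Q_1[w_1]+Q_n[w_n]\big)\pi\le-\delta\sigma\,.
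\end{equation}
Where $s_1,s_n\ge0$, this follows from Lemma \ref{weights}(c), homogeneity and compactness. Where $s_c\ge0>s_{c'}$, with $\{c,c'\}=\{1,n\}$, \eqref{ell} gives
\[
Q_c[w_c]\pi=w_c^\sharp\,|n-1|\tau^2|p|^2\pi\,,\qquad|q|^2\pi\le|n-1|\tau^2|p|^2\pi\,,
\]
and \eqref{neg} follows again. Where $s_1,s_n<0$, subtracting the relations \eqref{ell} for the two values of $c$ gives $\sigma=0$.

By Lemma \ref{weights}(b), $\V_nb_n\ge0$ on $\supp\mu_n$. So \eqref{tr} yields
\begin{equation}\label{int}
\int\theta'\,dm_n\le\int Q_n[\theta b_n]\,d\pi\,.
\end{equation}
In case (i), Lemma \ref{weights}(a) and $\zeta\cdot\nabla\chi\le0$ give $\V_1b_1\le0$ on $\supp\mu_1\cap\{t\in I\}$. Hence
\[
-\int\theta'\,dm_1\le\int Q_1[\theta b_1]\,d\pi\,.
\]
Adding this to \eqref{int} and using \eqref{neg}, we get \eqref{key}.

In case (ii), on $\{t\in I,\ s_1\ge0\}$ we have $Q_1[w_1]\pi=2w_1^+\eta_1|p|^2\pi\ge0$. By \eqref{neg}, the right side of \eqref{int} is then non-positive.
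\end{proof}

\section{Localization of the resonances and completeness}

Throughout this section we assume (A) or (B).

\begin{theorem}\label{line}
There are $r_0$ and $C$ such that, if $\re\kappa\ge r_0$ and $|\im\kappa+\gamma|\le1/r_0$, then $M_\kappa$ is invertible and
\[
\|R_\kappa\|_{L^2(B_L)\to L^2(B_{L+2})}\le C|\kappa|^{-1}\,.
\]
\end{theorem}

\begin{proof}
It suffices to prove $\|v\|_{L^2(B_{L+2})}\le C|\kappa|^{-1}\|F\|$ for all solutions $v$ of \eqref{LS} with $F\in L^2(B_L)$. Indeed, the case $F=0$ then gives $\ker M_\kappa=\{0\}$. If this estimate fails, there are sequences with
\[
h:=(\re\kappa)^{-1}\to0\,,\quad\im\kappa\to-\gamma\,,\quad\|v_h\|_{L^2(B_{L+2})}=1\,,\quad h\|F_h\|\to0\,.
\]
By analytic continuation from $\im\kappa>0$, we have $(1-\chi)v_h=R^0_\kappa[\Delta,\chi]v_h$. By \eqref{free} and interior elliptic estimates, $v_h$ is therefore bounded in $H^2_{h,loc}$. So $u_h:=e^{-i\kappa t}v_h$ is an approximate wave. Its measures are carried by $\{\tau=1\}$, and their dependence on time is $e^{-2\gamma t}dt$.

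The function $v_h$ is the image under $R^0_\kappa$ of a function supported in $B_L$ with norm $O(h^{-2})$. By non-stationary phase, on $\supp\mu_1\cap\{|x|>L\}$ the vector $\zeta$ is a positive multiple of $x-x'$ for some $x'\in\overline B_L$. Hence $x\cdot\zeta>0$ there, and \eqref{key} applies with $I=\RE$.

The measures $m_c$ are invariant under time translations, so $\int\theta'dm_c=0$. Thus $\sigma=0$, that is, $\pi=0$. By \eqref{tr}, each $\mu_c$ is now invariant under the straight-line flow of $\V_c$ in the whole space. Since $\mu_n$ lies over the bounded set $\overline\Omega$, it vanishes. Every line, followed backwards, enters $\{|x|>L,\ x\cdot\zeta<0\}$, so $\mu_1$ vanishes too. Hence $v_h\to0$ in $L^2_{loc}$, a contradiction.
\end{proof}

\begin{corollary}
Let $\Omega$ be strictly star-shaped and $\gamma_0<\gamma_1<\gamma_2$. Then only finitely many resonances satisfy $|\re\kappa|\ge1$ and $\gamma_1\le-\im\kappa\le\gamma_2$.
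\end{corollary}

\begin{proof}
Apply Theorem \ref{line} to each $\gamma\in[\gamma_1,\gamma_2]$, and use compactness and the symmetry $\kappa\mapsto-\bar\kappa$.
\end{proof}

We next turn the absence of poles into decay. Let $f\ne0$ be supported in $\overline\Omega$, let $g_h$ be given by Lemma \ref{select}, and put
\begin{equation}\label{wave}
u_h(t):=2\cos(t\sqrt H)g_h\,.
\end{equation}
By \eqref{norms} this is an approximate wave, and by \eqref{support}
\begin{equation}\label{speed}
\supp u_h(t)\subset\{x:\dist(x,\supp f)\le h+|t|/t_0\}\,.
\end{equation}

\begin{lemma}\label{decay}
If $R_\kappa f$ has no pole in $\Sigma_r$, then the measures of \eqref{wave} satisfy
\[
\int_{\{t>1,\ |x|<L+2\}}e^{2\gamma t}\,d(\mu_1+\mu_n)<\infty\,.
\]
\end{lemma}

\begin{proof}
Increasing $r$, we may assume that $r\ge r_0$ and that there is no resonance on the line $\re\kappa=r$. Let $\vartheta$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge t_0$. Then
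\[
(\partial_t^2+H)(\vartheta u_h)=F:=2\partial_t(\vartheta'u_h)-\vartheta''u_h\,,
\]
and $F$ is supported in $[0,t_0]\times B_L$. Put $\widehat F(\kappa):=\int e^{i\kappa t}F(t)\,dt$. For fixed $h$, $\widehat F$ decreases rapidly in horizontal strips. By Plancherel's theorem, for $b=1$ and $b=-\gamma$,
\begin{equation}\label{planch}
\int_{\im\kappa=b}|\kappa|^{-2}\|\widehat F(\kappa)\|^2\,|d\kappa|\le C\qquad\text{uniformly in }h\,.
\end{equation}

Regard $W(\kappa):=R_\kappa\widehat F(\kappa)$ as an element of $L^2(B_{L+2})$. For $\im\kappa>0$ it is the transform of $\vartheta u_h$, so it differs from $-2i\kappa R_\kappa g_h$ by an entire function. By Lemma \ref{select}, $W$ has no pole in $\Sigma_r$. In the formula
\[
\vartheta u_h(t)=\frac1{2\pi}\int_{\im\kappa=1}e^{-i\kappa t}W(\kappa)\,d\kappa
\]
we move the part $\re\kappa\ge r$ of the contour down to $\im\kappa=-\gamma$. To justify this, insert the factor $e^{-\epsilon\kappa^{m+1}}$ and apply Cauchy's theorem on the rectangles closed by the segments of Lemma \ref{cartan}. By \eqref{res}, these segments contribute nothing as $j\to\infty$. Then let $\epsilon\to0$, using Theorem \ref{line} and dominated convergence.

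We obtain $\vartheta u_h=U_1+U_2+U_3$ on $B_{L+2}$. The three terms are the integrals over the lower right half-line, the upper left half-line and the vertical segment $\re\kappa=r$. By \eqref{planch} and Theorem \ref{line},
\[
\int e^{2\gamma t}\|U_1(t)\|^2dt\le C\,.
\]
The function $e^{-t}U_2$ is bounded in $L^2$ and has time frequencies $\tau\le hr$. The function $U_3$ and all its time derivatives are locally bounded, uniformly in $h$. So $U_2$ and $U_3$ do not contribute to the measures in $\{\tau>0\}$, and the bound on $U_1$ passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}\hfill\par\smallskip
Suppose that the theorem fails. Then some $f\ne0$ satisfies $\int fe\,dx=0$ for all $e\in\E_r$. In case (i), $f$ is supported in $K$. In case (ii), $f\in L^2(\Omega)$, and we may take $f$ real because the span in question is invariant under conjugation. By Lemma \ref{dual}, Lemma \ref{decay} applies to the wave \eqref{wave}.

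Fix $0\le\phi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$, and put
\begin{equation}\label{v}
v:=\phi_0(ih\partial_t)u_h=\phi_0(h\sqrt H)e^{-it\sqrt H}g_h\,.
\end{equation}
By \eqref{norms}, $\|v(t)\|_\HH\ge1$ for all $t$. By \eqref{speed}, for bounded $t$ the function $v$ is $O(h^\infty)$ outside a bounded set. Consequently
\begin{equation}\label{mass}
\mu_1+\mu_n\text{ does not vanish over any open interval of times.}
\end{equation}

The measure $\mu_1$ is invariant along rays away from $\Gamma$. Together with \eqref{speed} at $t=0$, this gives the following property.

\smallskip
\noindent$(*)$ A point with $t>0$ does not belong to $\supp\mu_1$ if its backward ray stays outside $\overline\Omega$ during the time interval $[0,t]$.

\smallskip
In particular, the hypothesis of Lemma \ref{flux}(i) holds with $I=(0,\infty)$.

We use the following time cutoffs. Given $0<t_1<t_2$ and a large $T$, let $\theta$ vanish for $t\le t_1$, have $\theta'>0$ on $(t_1,t_2)$, equal $1$ on $[t_2,T]$, and decrease to $0$ on $[T,T+1]$ with a fixed profile. By Lemma \ref{decay},
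\begin{equation}\label{tail}
\int_{\{t\ge T\}}|\theta'|\,d(m_1+m_n)\to0\qquad\text{as }T\to\infty\,.
\end{equation}

\medskip
\noindent\emph{Proof of \textup{(i)}.} Since $K$ is at a positive distance from $\Gamma$, \eqref{speed} shows that $\mu_1=0$ over $\{|t|\le t_2\}$ if $t_2$ is small. Then \eqref{key} and \eqref{tail} give $\int_{\{t_1<t<t_2\}}\theta'dm_n\le0$. As $\phi$ is arbitrary, $\mu_n=0$ over $(t_1,t_2)$. This contradicts \eqref{mass}.

\medskip
\noindent\emph{Proof of \textup{(ii)}.} Now $n>1$, and the function $y$ is convex outside $\Omega$. We proceed in three steps.

\smallskip
\noindent\emph{Step 1: no wave reaches the body from outside for $t>0$.} We show that
\begin{equation}\label{out}
|\eta_1p-q|^2\pi=0\qquad\text{on }\{t>0,\ s_1\ge0\}\,.
\end{equation}
If $y>0$ and $\eta<0$, then $y$ increases along the backward ray, by convexity. So by $(*)$, $\mu_1$ vanishes on $\{t>0,\ y>0,\ \eta<0\}$.

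Next apply \eqref{tr} to $\epsilon\,\omega(y/\epsilon)\,a$, where $\omega\in C_c^\infty(\RE)$, $\omega(0)=0$ and $\omega'(0)=1$. The boundary term is zero. As $\epsilon\to0$ we get $\int_{\{y=0\}}\eta\,a\,d\mu_1=0$ for every $a$. Thus, near $\Gamma$, $\mu_1$ vanishes on the whole of $\{t>0,\ \eta<0\}$.

For $a\ge0$ supported in this set, $Q_1[a]=-a^-|\eta_1p-q|^2/(2\eta_1)$ and the left side of \eqref{tr} is zero. This proves \eqref{out} where $s_1>0$.

For the glancing set, take
\[
a=\epsilon\arctan(\eta/\epsilon)\,\theta_0(t)\,\phi(\tau)\,\omega_0(y)\,,
\]
with non-negative cutoffs and $\omega_0(0)=1$. On $\{y\ge0\}$ we have $\V_1\eta=2\nabla^2y(\zeta,\zeta)\ge0$, so $\V_1a\ge-C\epsilon$ on $\supp\mu_1$. Hence $\int Q_1[a]\,d\pi\le C\epsilon$. Since $a^-=-a^+$, the form $Q_1[a]$ is non-negative, and it equals $\theta_0\phi|q|^2$ where $s_1=0$. Letting $\epsilon\to0$, we get $|q|^2\pi=0$ on $\{s_1=0\}$. This completes the proof of \eqref{out}.

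\smallskip
\noindent\emph{Step 2: $\mu_n=0$ and $\pi=0$.} By \eqref{out}, Lemma \ref{flux}(ii) and \eqref{tail}, $\mu_n$ vanishes over every interval $(t_1,t_2)\subset(0,\infty)$. The wave $u_h$ is real and even in $t$, so $\mu_n$ is invariant under $(t,\zeta)\mapsto(-t,-\zeta)$. It gives no mass to $\{t=0\}$, because $\|u_h(t)\|$ is bounded. Hence $\mu_n=0$.

By \eqref{lin} with $c=n$ and $a_0=0$, we now have $(s_n|p|^2+|q|^2)\pi=0$ everywhere. This gives $\pi=0$ where $s_n>0$. Where $s_n\le0$ we have $s_1<0$, because $n>1$. Comparing with \eqref{ell} for $c=1$, we get $\pi=0$ there as well.

\smallskip
\noindent\emph{Step 3: no mass is left in the boundary layer.} It remains to exclude that $g_h$ concentrates on exterior rays which graze $\Gamma$ at $t=0$. Let $v$ be as in \eqref{v}. We claim that
\begin{equation}\label{layer}
\sup_{0\le s\le h}\int_0^1\!\int_{\{y=s\}}\big(|h\partial_tv|^2+|h\nabla v|^2\big)\,dS\,dt\to0\,.
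\end{equation}
Take $\theta_0\in C_c^\infty(\RE)$ equal to $1$ on $[0,1]$, and a cutoff $\omega_0(y)$ supported near $\Gamma$ and equal to $1$ near $y=0$. Up to $O(h^\infty)$, the time frequencies of $\theta_0v$ lie in a fixed compact subset of $(0,\infty)$. Let $\Pi:=\varphi_0(-h^2\Delta_\Gamma/M^2)$, where $\varphi_0\in C_c^\infty(\RE)$ equals $1$ on $[0,1]$ and $M$ is a large constant. In normal coordinates $\Pi$ commutes with $\varrho$.

The function $z:=(1-\Pi)\omega_0\theta_0v$ satisfies $h^2(\varrho\partial_t^2-\Delta)z=O(h)$ in $L^2(\RE^{1+d})$. Moreover
\[
\|h\nabla z\|^2\ge\delta M^2\|z\|^2\,,\qquad\|h\partial_tz\|\le C\|z\|+O(h^\infty)\,.
\]
For large $M$, pairing the equation with $z$ gives $z=O(h)$ in $H^1_h$. The equation then gives $z=O(h)$ in $H^2_h$. So the traces of $h\partial_tz$ and $h\nabla z$ on $\{y=s\}$ are $O(h^{1/2})$, uniformly in $s$.

The function $\tilde z:=\Pi\theta_0v$ has bounded frequencies in $\RE\times\Gamma$. For $0<y<h$, the wave equation and the bound $O(h^{-1/2})$ on the traces of $v$ and of its scaled first derivatives give
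\[
\|h^2\partial_y^2\tilde z(y)\|_{L^2(\RE\times\Gamma)}\le C\|\tilde z(y)\|_{L^2(\RE\times\Gamma)}+O(h^{1/2})\,.
\]
Since $\pi=0$, both $\tilde z(0)$ and $h\partial_y\tilde z(0)$ tend to zero in $L^2(\RE\times\Gamma)$. By Gronwall's lemma in the variable $y/h\in[0,1]$, the same holds for $\tilde z(y)$ and $h\partial_y\tilde z(y)$, uniformly in $0\le y\le h$. This proves \eqref{layer}.

Consider finally the energy in the $h$-neighborhood $\Omega_h$ of $\Omega$,
\[
E(t):=\int_{\Omega_h}\big(\varrho|h\partial_tv|^2+|h\nabla v|^2\big)\,dx\,.
\]
Since $\mu_n=0$, we have $v\to0$ in $L^2((0,1)\times\Omega)$. By interpolation with the $H^2_h$ bound, the same holds for $h\partial_tv$ and $h\nabla v$. Together with \eqref{layer}, this gives $\int_0^1E\,dt\to0$. Also
\[
E'(t)=2\re\int_{\{y=h\}}h\partial_yv\;\overline{h\partial_tv}\,dS\,,
\]
so $\int_0^1|E'|\,dt\to0$ by \eqref{layer}. Hence $E(0)\to0$. But $g_h$ is supported in $\overline\Omega_h$, so \eqref{norms} gives
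\[
1\le\big\langle h\sqrt H\,\phi_0(h\sqrt H)g_h,g_h\big\rangle_\HH=\big\langle ih\partial_tv(0),g_h\big\rangle_\HH\le C\,E(0)^{1/2}\,.
\]
This contradiction completes the proof.\qed

\end{document}
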